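\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}{Theorem}
\newtheorem{Cor}[thm]{Corollary}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\pd}{pd}
\newcommand{\op}{\mathrm{op}}
\newcommand{\nc}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\ov}{\overline}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newenvironment{pf}[1][Proof]{\par\noindent\textbf{#1:} }{\hfill$\blacksquare$\par\medskip}

\begin{document}

\title{The fundamental groups of derived equivalent algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $k$ be an algebraically closed field. We prove that two finitely presented groups are the groups of the universal covers of two derived equivalent finite dimensional $k$-algebras if and only if their largest locally $k$-indicable quotients are isomorphic. Every such pair is realised by a tilting module of projective dimension at most two, and also by two incidence algebras. Neither simple connectedness nor the existence of a universal cover is a derived invariant.
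\end{abstract}

\section*{Introduction}

Let $A$ be a basic connected finite dimensional algebra over an algebraically closed field $k$. Covering theory (\cite{BG,Ga}) studies $A$-modules by means of the Galois coverings $\mathcal C\to A$ with $\mathcal C$ connected and locally bounded. In the best case $A$ has a universal cover, of which all these coverings are quotients up to an automorphism of $A$. Its group is then the fundamental group $\pi_1(A)$. This happens for standard representation-finite algebras (\cite{Ga}) and for incidence algebras. P.~Le~Meur proved that it also happens for algebras without double bypass in characteristic zero (\cite{LM1}) and for monomial triangular algebras without multiple arrows (\cite{LM2}). The latter paper contains an algebra with no universal cover.

The fundamental group is defined from the algebra and not from its representations. So it is natural to ask how much of it the derived category remembers. I.~Assem, E.~N.~Marcos and J.~A.~de~la~Pe\~na conjectured that tilting preserves simple connectedness (\cite{AMP}). Le~Meur posed this problem, and that of comparing the Galois coverings of the two algebras, for tilting modules of any finite projective dimension (\cite[$(P_1)$, $(P_2)$]{LM3}) and for derived equivalences (\cite[Introduction]{LM4}). Positive answers were obtained for classical tilting modules over representation-finite algebras (\cite{AS}), for tilting modules connected to $A$ by mutations (\cite{LM3}), and for algebras derived equivalent to a hereditary algebra (\cite{LM4}). Other results restrict the group instead of the algebra: $\mathbb Z$-gradings can be transferred along derived equivalences (\cite{Ro}), and rigid modules lift to coverings with free group (\cite{PPW}).

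The general answer is negative, as the following example shows. Let $\Sigma$ be the poset of simplices of a triangulation of the Poincar\'e homology sphere, and fix $s\in\Sigma$. Add one element $\omega$ to $\Sigma$, in two different ways:
\[
\omega<r\iff s\le r,\qquad\qquad\text{or}\qquad\qquad r<\omega\iff s\not\le r.
\]
The first poset retracts onto $\Sigma$, so its fundamental group has order $120$. In the second one the complement of an open star is coned off, so it is simply connected. Yet the two incidence algebras are derived equivalent, by Corollary~\ref{N} and Lemma~\ref{glue}(2).

Our purpose is to determine exactly how far the fundamental group can change. Call a group $K$ \textbf{$k$-perfect} if $\Hom(K,k)=0$, where $k$ is viewed as an additive group. Call a group \textbf{locally $k$-indicable} if it has no non trivial finitely generated $k$-perfect subgroup. This means that each non trivial finitely generated subgroup maps onto $\mathbb Z$ if $\mathrm{char}(k)=0$, and onto $\mathbb Z/p\mathbb Z$ if $\mathrm{char}(k)=p$. Every group $G$ has a largest locally $k$-indicable quotient, denoted by $\ov G$. Here is the main result.

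\begin{thm}\label{main}
Let $G$ and $H$ be finitely presented groups. The following are equivalent.
\begin{enumerate}
\item[(a)] There exist derived equivalent algebras which have universal covers with groups $G$ and $H$.
\item[(b)] There exist an algebra $A$ and a tilting $A$-module $T$ of projective dimension at most $2$ such that $A$ and $\End_A(T)^{\op}$ are triangular and have universal covers with groups $G$ and $H$ respectively.
\item[(c)] There exist finite connected posets with fundamental groups $G$ and $H$ whose incidence algebras are derived equivalent.
\item[(d)] $\ov G\simeq\ov H$.
\end{enumerate}
\end{thm}

The heart of the theorem is that (d) implies (b) and (c). Thus every derived invariant which depends only on $\pi_1(A)$, for finitely presented fundamental groups, is a function of $\ov{\pi_1(A)}$. The problems of \cite{LM3,LM4} get the following answers. Recall that a group is Hopfian if its surjective endomorphisms are bijective.

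\begin{Cor}\label{coro}
\begin{enumerate}
\item Let $H$ be a finitely presented $k$-perfect group. There exist a simply connected triangular algebra $A$ and a tilting $A$-module $T$ with $\pd T\le2$ such that $\End_A(T)^{\op}$ has a universal cover with group $H$.
\item Let $G$ be a finitely presented Hopfian group. The existence of a connected Galois covering with group $G$ is a derived invariant if and only if $G$ is locally $k$-indicable. For $G$ finite and non trivial, this means that $\mathrm{char}(k)=p>0$ and that $G$ is a $p$-group.
\end{enumerate}
\end{Cor}

The property established in \cite{LM1,LM2} is not preserved either.

\begin{thm}\label{exist}
There exist a triangular algebra $A$ without universal cover and a tilting $A$-module $T$ with $\pd T\le 2$ such that $\End_A(T)^{\op}$ has a universal cover.
\end{thm}

These results hold in every characteristic. They make no claim on tilting modules of projective dimension one, the original setting of \cite{AMP}.

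The proof of Theorem~\ref{main} has three steps.
\begin{enumerate}
\item The constant module on a triangulated $k$-homology $3$-sphere is a spherical object in the sense of P.~Seidel and R.~Thomas (\cite{ST}). After collapsing a spanning tree, its twist provides a tilting module of projective dimension at most $2$ which lifts to no proper connected Galois covering of the sphere.
\item We glue the sphere to a poset. Tilting then kills the image of the fundamental group of the sphere, and nothing else, much like Quillen's plus construction. This image can be any finitely generated $k$-perfect subgroup.
\item Conversely, tilting complexes lift to all coverings with locally $k$-indicable group.
\end{enumerate}
Several ideas are borrowed. The closest precedent for the first step is due to A.~Dugas (\cite{Du}), who used spherical modules that are moved by an automorphism to obtain algebras which are not silting connected. The gluing of tilting objects goes back to M.~Barot and H.~Lenzing (\cite{BL}) and to S.~Ladkani (\cite{La}). The homology spheres are obtained by a classical handle construction (compare \cite{Kv}). The third step combines W.~Crawley-Boevey's argument for grading rigid modules (see \cite{LM3}) with a tower argument in the manner of J.~Howie (\cite{Ho}).

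Section~1 fixes the terminology. Sections~2, 3 and 4 carry out the three steps. The results stated above are proved in Section~5.

\section{Basic definitions}

\textbf{Algebras and modules}. An algebra is a basic finite dimensional $k$-algebra $A$. We view it as a $k$-category whose set of objects $A_0$ is a complete set of primitive orthogonal idempotents, and we write ${}_yA_x$ for the space of morphisms $x\to y$. Modules are covariant functors to finite dimensional vector spaces. The indecomposable projectives and injectives are given by $P_x(y)={}_yA_x$ and $I_x(y)=({}_xA_y)^*$, so that $\Hom(P_y,P_x)={}_yA_x=\Hom(I_y,I_x)$. The algebra is \textbf{triangular} if its quiver has no oriented cycle. It then has finite global dimension, and ${}_xA_x=k$ for all $x$.

\medskip
\textbf{Tilting}. A tilting complex is an object $T$ of $K^b(\mathrm{proj}\,A)$ which generates it as a thick subcategory and satisfies $\Hom(T,T[i])=0$ for $i\ne0$. We always take $T$ minimal and multiplicity free, with indecomposable summands $T_b$. The algebra $E(T)=\End(T)^{\op}$ has the indices $b$ as objects, and ${}_{b'}E(T)_b=\Hom(T_{b'},T_b)$. The algebras derived equivalent to $A$ over $k$ are the $E(T)$ (\cite{Ri}). A tilting module is a module whose projective resolution is a tilting complex. If $T$ is a tilting $A$-module with $\pd T\le d$, then it is also a tilting $E(T)^{\op}$-module of projective dimension at most $d$. As such, its indecomposable summands are the $T(x)$, $x\in A_0$, and its associated algebra is $A^{\op}$ (\cite{Mi}).

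\medskip
\textbf{Gradings}. A $G$-grading $\gamma$ of $A$ is a family of decompositions ${}_yA_x=\bigoplus_{g\in G}{}_yA_x^g$ such that $A^gA^h\subseteq A^{gh}$ and such that no homogeneous endomorphism of degree $g\neq1$ is invertible. The last condition makes the radical homogeneous, and it is automatic if $A$ is triangular. The non zero spaces ${}_yA_x^g$ are the \textbf{components} of $\gamma$. There are three ways of modifying $\gamma$.
\begin{enumerate}
\item[.] A group morphism $\theta\colon G\to G'$ gives a $G'$-grading $\theta(\gamma)$.
\item[.] A family $(c_x)\in G^{A_0}$ gives a \textbf{gauge transform}, in which ${}_yA_x^g$ has degree $c_ygc_x^{-1}$.
\item[.] An automorphism of $A$ fixing the objects transports $\gamma$ to another grading.
\end{enumerate}
Two gradings are \textbf{equivalent} if they are related by the last two operations. A grading is \textbf{trivial} if some gauge transform of it is concentrated in degree $1$.

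A graded module satisfies $A^gM^h\subseteq M^{gh}$, and the differential of a graded complex preserves degrees. A morphism $f\colon M\to N$ has degree $g$ if $f(M^h)\subseteq N^{hg}$ for all $h$. The space $\Hom_A(M,N)$ is the direct sum of its homogeneous parts. We use the mirror conventions for right modules.

\medskip
\textbf{Coverings}. Assume that $A$ is connected. Let $\Omega_\gamma$ be the finite quiver with vertices $A_0$ and with one arrow $x\to y$ for each component contained in ${}_yA_x$. Multiplying degrees along walks defines the \textbf{monodromy} $\pi_1(\Omega_\gamma,x_0)\to G$. The grading is \textbf{connected} if its monodromy is onto. Equivalently, no gauge transform takes its degrees in a proper subgroup.

The smash product identifies connected $G$-gradings, up to gauge, with Galois coverings of $A$ with group $G$ by connected locally bounded categories (\cite{Gr,CM}). The quotient of a covering by a normal subgroup $N$ corresponds to the image of the grading under $G\to G/N$. So a \textbf{universal cover} in the sense of \cite[Thm.~1]{LM2} is a connected grading $\gamma$ such that every connected grading is equivalent to $\theta(\gamma)$ for some surjective $\theta$. We then say that $\gamma$ is universal. The algebra is \textbf{simply connected} if all its gradings are trivial.

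The next lemma deals with non Hopfian groups. It shows in particular that the group of a universal cover is unique up to isomorphism.

\begin{lem}\label{hopf}
Let $\gamma,\gamma_1$ be equivalent connected $G$-gradings of $A$. If $\theta\colon G\to G$ satisfies $\theta(\gamma_1)=\gamma$, then $\theta$ is bijective.
\end{lem}
\begin{pf}
Let $\psi$ be an automorphism which transports $\gamma$ to a gauge transform of $\gamma_1$. The two gradings have the same number of components, and those of $\gamma$ are sums of those of $\gamma_1$. So they have the same components, and $\psi$ permutes them. Therefore $\psi$ induces an automorphism $\psi_*$ of finite order of $\pi_1(\Omega_\gamma,x_0)$. The monodromies $m,m_1$ of $\gamma,\gamma_1$ are onto, and $m=\theta m_1$. Hence $\psi_*(\ker m)=\ker m_1\subseteq\ker m$. Equality holds because $\psi_*$ has finite order.
\end{pf}

\textbf{Posets}. Posets are finite, and their topology is that of their order complex. The incidence algebra $kY$ has one basis morphism $y\to y'$ for each relation $y\le y'$. A grading of $kY$ is a family $\alpha(y,y')\in G$ such that $\alpha(y',y'')\alpha(y,y')=\alpha(y,y'')$. If $Y$ is connected, these families correspond, up to gauge, to the morphisms $\pi_1(Y)\to G$ up to conjugation. So $kY$ has a universal cover with group $\pi_1(Y)$.

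\medskip
\textbf{The quotient $\ov G$}. We write $\nc K$ for the normal closure of $K$. A group generated by $k$-perfect subgroups is $k$-perfect. So the finitely generated $k$-perfect subgroups of $G$ form a directed family, whose union $r(G)$ is a normal subgroup. We set $\ov G=G/r(G)$. Notice that a group with $n$ generators is $k$-perfect if and only if these satisfy $n$ relations whose matrix of exponent sums is invertible over $k$.

\begin{lem}\label{lift}
Let $N$ be a normal subgroup of $G$ generated by finitely generated $k$-perfect subgroups. Every finitely generated $k$-perfect subgroup $J$ of $G/N$ is the image of a finitely generated $k$-perfect subgroup of $G$.
\end{lem}
\begin{pf}
Lift generators of $J$ to $g_1,\dots,g_n\in G$. Choose $n$ relations $w_i$ of $J$ as above. The elements $w_i(g_1,\dots,g_n)$ lie in a finitely generated $k$-perfect subgroup $K$ of $N$. A morphism $\langle K,g_1,\dots,g_n\rangle\to k$ vanishes on $K$, hence on these elements, hence on the $g_j$.
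\end{pf}

Taking $N=r(G)$ shows that $\ov G$ is locally $k$-indicable. Clearly, every morphism from $G$ to a locally $k$-indicable group factors through $\ov G$.

\section{Tilting modules attached to a homology sphere}

A \textbf{$k$-sphere} is the poset $\Sigma$ of the simplices of a triangulation of a closed connected oriented $3$-manifold $|\Sigma|$ such that $H_*(|\Sigma|;k)\simeq H_*(S^3;k)$. We fix one in this section, and we construct two tilting modules from it.

\subsection{The spherical twist}

Let $C$ be an algebra of finite global dimension. An object $S\in D^b(C)$ is \textbf{$3$-spherical} if $\Hom^*(S,S)=k\oplus k[-3]$ and if the composition
\[
\Hom^i(F,S)\otimes\Hom^{3-i}(S,F)\to\Hom^3(S,S)
\]
is a perfect pairing for all $F$ and $i$. In this case there are autoequivalences $\Psi$ and $\Phi$ of $D^b(C)$ which fit into triangles (\cite[Prop.~2.10]{ST})
\[
\Hom^*(S,F)\otimes S\to F\to\Psi(F),\qquad\qquad \Phi(F)\to F\to\Hom^*(F,S)^*\otimes S .
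\]

\begin{lem}\label{sph}
The constant $k\Sigma$-module $k_\Sigma$ is $3$-spherical.
\end{lem}
\begin{pf}
Consider the complex with $\bigoplus_{\dim s=i}P_s$ in degree $-i$ and with the simplicial boundary as differential. Its value at $y$ is the chain complex of the closed simplex $y$. So it is a projective resolution of $k_\Sigma$, and $\Ext^*(k_\Sigma,k_\Sigma)=H^*(|\Sigma|;k)$.

The Serre functor replaces each $P_s$ by $I_s$. The value at $y$ of the new complex is the chain complex of $|\Sigma|$ relative to the complement of the open star of $y$. Its homology is one dimensional, generated by the image of the fundamental cycle. The structure maps preserve these generators. So the Serre functor maps $k_\Sigma$ to $k_\Sigma[3]$, which gives the perfect pairings.
\end{pf}

For $s\in\Sigma$, let $N_s$ be the kernel of the surjection $k_\Sigma\to I_s$. It is the submodule of $k_\Sigma$ with support $\{r\mid r\not\le s\}$.

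\begin{cor}\label{N}
The module $\bigoplus_sN_s$ is tilting. The space $\Hom(N_s,N_t)$ is spanned by the inclusion if $t\le s$, and it is zero otherwise.
\end{cor}
\begin{pf}
We have $N_s=\Psi(I_s)[-1]$, and $\bigoplus_sI_s$ is tilting.
\end{pf}

\subsection{Collapsing a spanning tree}

To reach projective dimension $2$, we make the constant module a quotient of one indecomposable projective. Let $D\subseteq\Sigma$ be the set of vertices and edges of a spanning tree of the $1$-skeleton. For $y\in\Sigma$, the faces of $y$ which belong to $D$ form a non empty forest $D_y$.

Define a triangular algebra $C$ as follows. It contains $k(\Sigma\setminus D)$ as a full subcategory and has one more object $o$. There is no non zero morphism $y\to o$. The space ${}_yC_o$ has as a basis the connected components of $D_y$, and composition with $y\le y'$ is induced by $D_y\subseteq D_{y'}$.

There is a functor $\varphi\colon k\Sigma\to C$ which is the identity on $\Sigma\setminus D$, which maps $D$ to $o$ and the relations in $D$ to $1_o$, and which maps $d\le y$ to the component of $D_y$ containing $d$. Every basis morphism of $C$ is the image of a relation of $\Sigma$. Let $S$ be the $C$-module with value $k$ everywhere, on which the basis morphisms act as the identity. Then $\varphi^*S=k_\Sigma$, and $S$ is a quotient of $P_o$.

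\begin{lem}\label{sph2}
The $C$-module $S$ is $3$-spherical.
\end{lem}
\begin{pf}
By Lemma~\ref{sph}, it suffices to show that $\varphi^*\colon D^b(C)\to D^b(k\Sigma)$ is fully faithful. For this, it suffices that $\Hom_C(P,F)\to\Ext^*_{k\Sigma}(\varphi^*P,\varphi^*F)$ be bijective for every indecomposable projective $P$ and every module $F$. This is clear for $P=P_y$, since $\varphi^*P_y=P_y$. The chain complexes of the forests $D_y$ give an exact sequence
\[
0\to\bigoplus_{e\text{ edge of }D}P_e\to\bigoplus_{v\text{ vertex}}P_v\to\varphi^*P_o\to0 .
\]
Applying $\Hom(-,\varphi^*F)$ to this resolution gives the cochain complex of the tree $D$ with constant coefficients $F(o)$. Its cohomology is $F(o)=\Hom_C(P_o,F)$, in degree $0$.
\end{pf}

\begin{prop}\label{T}
There exists a tilting $C$-module $T$ such that:
\begin{enumerate}
\item $\pd T\le2$ and $E(T)$ is triangular,
\item the kernel $T_o$ of $P_o\to S$ is an indecomposable summand of $T$, and $\dim\Hom(T_o,P_o)=1$.
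\end{enumerate}
\end{prop}
\begin{pf}
Let $y\in\Sigma\setminus D$. The values of $P_y$ have dimension at most one, and a composite of basis morphisms is a basis morphism. So any basis morphism $o\to y$ induces an injection $P_y\to P_o$. Hence there is an exact sequence
\[
0\to P_y\to\Hom(P_y,P_o)^*\otimes P_o\to U_y\to0 .
\]
Set $U=P_o\oplus\bigoplus_yU_y$. Since $\End(P_o)=k$, we have $\Ext^*(U_y,P_o)=0$. Since $\pd U\le1$, it follows that $\Ext^1(U,F)=0$ for every quotient $F$ of a sum of copies of $P_o$. This applies to $F=U$ and to $F=S$. In particular, $U$ is tilting. Moreover, $\Hom(P_o,P_z)=0$ for $z\ne o$, so
\[
\Hom(U_y,U_z)\simeq\Ext^1(U_y,P_z)\simeq\Hom(P_y,P_z).
\]
Together with $\Hom(U_y,P_o)=0$, this shows that $E(U)$ is triangular.

Set $T=\Phi(U)$. It is a tilting complex with $E(T)\simeq E(U)$. We claim that the canonical map $U\to\Hom(U,S)^*\otimes S$ is onto. Like $U$, its image is generated by its value at $o$. So it equals $W\otimes S$ for a subspace $W$ of $\Hom(U,S)^*$. A morphism $U\to S$ which is annihilated by $W$ is then zero. So $W=\Hom(U,S)^*$, as claimed. Since $\Ext^{>0}(U,S)=0$, we deduce that $T$ is a module and that there is an exact sequence
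\[
0\to T\to U\to\Hom(U,S)^*\otimes S\to0 .
\]
Its summand $\Phi(P_o)$ is $T_o$. Finally, $\Ext^i(S,F)\simeq\Ext^{3-i}(F,S)^*$ for every module $F$. This gives $\pd S\le3$, hence $\pd T\le2$. It also gives $\Hom(S,P_o)=\Ext^1(S,P_o)=0$, hence $\Hom(T_o,P_o)\simeq\End(P_o)=k$.
\end{pf}

\section{Killing a subgroup by tilting}

A spherical twist is an autoequivalence, so it does not change endomorphism algebras. In this section we apply it to one part of a larger algebra, which changes the way this part is attached to the rest.

\subsection{Gluing}

Let $R$ and $C$ be algebras, and let $r\mapsto M_r$ be a contravariant linear functor from $R$ to $C$-modules. We write $[R,M,C]$ for the algebra with objects $R_0\sqcup C_0$ which contains $R$ and $C$ as full subcategories, has no non zero morphism from $C$ to $R$, and has $M_r(c)$ as space of morphisms $r\to c$. It is triangular if $R$ and $C$ are. The following lemma is of the kind proved in \cite{BL,La}.

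\begin{lem}\label{glue}
Let $\Lambda=[R,M,C]$ and let $T$ be a tilting $C$-module.
\begin{enumerate}
\item If $\Ext^{>0}_C(T,M_r)=0$ for all $r$, then $T\oplus\bigoplus_{r\in R_0}P_r$ is a tilting $\Lambda$-module with the same projective dimension as $T$. Its associated algebra is $[R,\Hom_C(T,M),E(T)]$.
\item If every $M_r$ is projective, then $\Lambda$ is derived equivalent to $[E(T),M',R]$, where $M'_b(r)=\Hom_C(M_r,T_b)$.
\end{enumerate}
\end{lem}
\begin{pf}
Extension by zero from $C$ to $\Lambda$ is exact, preserves projectives and is left adjoint to restriction. There are exact sequences
\[
0\to M_r\to P_r\to\ov P_r\to0,
\]
where $\ov P_r$ is the projective $R$-module at $r$, extended by zero. The thick subcategory generated by $T$ contains $P_c$ for all $c\in C_0$. So both objects below generate $K^b(\mathrm{proj}\,\Lambda)$.

(1) We have $\Ext^*_\Lambda(T,P_r)=\Ext^*_C(T,M_r)$ and $\Hom(P_r,T)=0$. The assertion follows.

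(2) Consider $T\oplus\bigoplus_r\ov P_r[-1]$. We have $\Ext^*_\Lambda(F,\ov P_r)=0$ for every $C$-module $F$, in particular for $T$ and $M_{r'}$. So $\Ext^*(\ov P_{r'},\ov P_r)=\Hom(P_{r'},\ov P_r)={}_{r'}R_r$. Also, the connecting map gives natural isomorphisms $\Hom(\ov P_r[-1],T_b[i])\simeq\Ext^i_C(M_r,T_b)$, and this space vanishes for $i\ne0$. So we have a tilting complex with the announced algebra.
\end{pf}

A grading of $[R,M,C]$ consists of gradings of $R$, of $C$ and of the $C$-modules $M_r$, such that each morphism $r\to r'$ of degree $g$ induces a map $M_{r'}\to M_r$ of degree $g$. We make this explicit in one case.

\begin{lem}\label{triple}
Let $Z$ be a downward closed subset of a poset $Y$, let $C$ be triangular and let $f\colon kZ\to C$ be a functor. Set $M_y=0$ for $y\notin Z$. Set either $M_y=P_{f(y)}$ for all $y\in Z$, or $M_y=I_{f(y)}$ for all $y\in Z$. Then the $G$-gradings of $[kY,M,C]$ correspond to the triples $(\alpha,\beta,\eta)$, where $\alpha$ grades $kY$, $\beta$ grades $C$, $\eta\in G^Z$, and
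\begin{equation}
f(y\le y')\text{ is homogeneous for $\beta$, of degree }\eta_{y'}\,\alpha(y,y')\,\eta_y^{-1},\tag{$\star$}
\end{equation}
whenever $y\le y'$ in $Z$. A gauge transformation $(c_x)$ on $C_0$ replaces $\eta_y$ by $c_{f(y)}\eta_y$.
\end{lem}
\begin{pf}
Fix $\beta$. A grading of $P_c$ is determined by the degree $\eta$ of the line $P_c(c)$, which generates it, and $\eta$ is arbitrary. The same holds for $I_c$, because the pairings ${}_cC_x\times I_c(x)\to I_c(c)$ are perfect: the dual of ${}_cC_x^h$ has degree $h^{-1}\eta$. In both cases, a morphism $c\to c'$ of degree $h$ induces a map of modules of degree $\eta'^{-1}h\eta$. This gives $(\star)$.
\end{pf}

\subsection{The basic pair of algebras}

Let $\Sigma$ be a $k$-sphere, and let $D,C,\varphi,S,T$ be as in Section~2.2. Set $M_r=I_{\varphi(r)}$ and
\[
\Lambda(\Sigma)=[k\Sigma,M,C],\qquad\qquad\Lambda'(\Sigma)=[k\Sigma,\Hom_C(T,M),E(T)].
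\]
These algebras are triangular and connected. By Lemma~\ref{glue}(1), $\mathbf T=T\oplus\bigoplus_{r\in\Sigma}P_r$ is a tilting $\Lambda(\Sigma)$-module with $\pd\mathbf T\le2$ and $E(\mathbf T)=\Lambda'(\Sigma)$.

\begin{prop}\label{pair}
\begin{enumerate}
\item Every grading of $k\Sigma$ extends to $\Lambda(\Sigma)$. The extension is unique up to a gauge transformation on $C_0$.
\item The algebra $\Lambda'(\Sigma)$ is simply connected.
\end{enumerate}
\end{prop}
\begin{pf}
We start with a remark. Suppose that a grading $\alpha$ of $k\Sigma$ gives degree $1$ to all the relations in $D$. Then $\alpha(d,y)$ depends only on the component of $D_y$ containing $d$. So there is a unique grading $\beta$ of $C$ for which $\varphi$ preserves degrees.

(1) We use Lemma~\ref{triple}. For $r\le r'$ in $D$, condition $(\star)$ reads $\eta_{r'}\alpha(r,r')=\eta_r$. Since $D$ is a tree, these equations have a solution $\eta\in G^\Sigma$, unique up to a gauge transformation on $C_0$. For each solution, the remark provides exactly one $\beta$ satisfying $(\star)$.

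(2) Take a grading of $\Lambda'(\Sigma)$, with restriction $\alpha$ to $k\Sigma$. After a gauge transformation, $\alpha$ equals $1$ on $D$ and defines a grading $\beta$ of $C$. The space of morphisms $r\to b$ in $\Lambda'(\Sigma)$ is
\[
\Hom_C(T_b,I_{\varphi(r)})=T_b(\varphi(r))^* .
\]
The relations in $D$ have degree $1$ and act as the identity on these spaces. So the grading of $T_b(\varphi(r))^*$ depends only on $b$ and $\varphi(r)$. Grade $T_b(\varphi(r))$ by giving degree $h^{-1}$ to the dual of the part of degree $h$. A relation $r\le r'$ of degree $g$ maps the part of degree $h$ of $T_b(\varphi(r'))^*$ to the part of degree $hg$ of $T_b(\varphi(r))^*$. By transposition, every $T_b$ is a graded module over $(C,\beta)$.

In particular $T_o$ is graded. As $\Hom(T_o,P_o)$ is one dimensional, the inclusion $T_o\to P_o$ is homogeneous. So its cokernel $S$ is a graded module. Let $s_c$ be the degree of the line $S(c)$. Every basis morphism acts non trivially on $S$, so $\alpha(r,r')=s_{\varphi(r')}s_{\varphi(r)}^{-1}$. Thus $\alpha$ is trivial.

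We may now assume that $\alpha$ and $\beta$ are concentrated in degree $1$. The homogeneous parts of $T_b$ are then submodules. Being indecomposable, $T_b$ is concentrated in a single degree, and a gauge transformation at $b$ makes this degree $1$. So all the morphisms $r\to b$ have degree $1$. The algebra $E(T)$ acts faithfully on these morphisms, hence it is concentrated in degree $1$ too.
\end{pf}

\subsection{The analogue for posets}

Let $\Sigma'=\{c'\mid c\in\Sigma\}$ be a copy of the $k$-sphere $\Sigma$. Let $\Sigma^\sharp$ be the poset $\Sigma'\sqcup\Sigma$ with the additional relations $c'<r$ for $r\not\le c$.

\begin{lem}\label{sharp}
The poset $\Sigma^\sharp$ is simply connected.
\end{lem}
\begin{pf}
Let $Z$ be one of the subposets $\Sigma_{\le s}$ and $\Sigma_{\ge s}$. Its order complex is a cone in the barycentric subdivision of $|\Sigma|$, so its regular neighbourhood is a ball (\cite[Chap.~3]{RS}). The complement of this cone deformation retracts onto the order complex of $\Sigma\setminus Z$. Hence $\Sigma\setminus Z$ is connected and $\pi_1(\Sigma\setminus Z)\to\pi_1(\Sigma)$ is onto.

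Let $\alpha$ be a grading of $k\Sigma^\sharp$. The subposet $\Sigma\setminus\Sigma_{\le c}$ has the lower bound $c'$. So $\alpha$ is trivial on it, and therefore on $\Sigma$. The subposet $(\Sigma\setminus\Sigma_{\ge r})'$ has the upper bound $r$, so $\alpha$ is also trivial on $\Sigma'$. We may thus assume that $\alpha$ equals $1$ on $\Sigma$ and on $\Sigma'$. Since $\Sigma\setminus\Sigma_{\le c}$ is connected, $\alpha(c',r)$ depends only on $c$. It takes the same value for comparable elements $c$, so it is constant. A constant gauge transformation on $\Sigma'$ makes it equal to $1$.
\end{pf}

\section{Transfer of gradings along a derived equivalence}

We now turn to the obstruction. We first grade tilting complexes, and then their endomorphism algebras. Both statements hold for right modules as well.

\begin{prop}\label{tower}
Let $\gamma$ be a $G$-grading of $A$, where $G$ is locally $k$-indicable, and let $\theta\colon G\to\Gamma$ be onto. Let $T$ be a bounded complex of projective $A$-modules such that $\Hom(T,T[1])=0$. Then every grading of $T$ over $\theta(\gamma)$ is the image under $\theta$ of a grading of $T$ over $\gamma$. In particular, taking $\Gamma=1$, the complex $T$ has a grading over $\gamma$.
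\end{prop}
\begin{pf}
Let $\mathcal X$ be a $G$-set. An $\mathcal X$-grading of $T$ is a family of decompositions $T^n(x)=\bigoplus_{s\in\mathcal X}T^n(x)^s$, preserved by the differential $d$, such that $A^gT^s\subseteq T^{gs}$. We consider those for which some equivariant map $\mathcal X\to\Gamma$ induces the given grading. Choose one whose set $\mathcal W$ of non zero components $T^n(x)^s$ is as large as possible.

Consider the $G$-set generated by $\mathcal W$, with a relation $gW=W'$ whenever $0\ne{}_yA_x^gW\subseteq W'$ and a relation $W=W'$ whenever $0\ne dW\subseteq W'$. It maps to $\mathcal X$ and grades $T$ with the same components. So we may assume that it equals $\mathcal X$. The generators and relations form a finite graph with edges labelled in $G$. The stabiliser of a generator is the image of the fundamental group of this graph at that generator. So all stabilisers are finitely generated.

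We claim that $G$ acts freely on $\mathcal X$. Let $K$ be the stabiliser of a point $s_0$, and let $\chi\in\Hom(K,k)$. By the assumption on $G$, it suffices to prove that $\chi=0$. For $s\in Gs_0$, choose $t_s\in G$ with $t_ss_0=s$ and $t_{s_0}=1$, and set $c(g,s)=\chi(t_{gs}^{-1}gt_s)$. Set $c(g,s)=0$ on the other orbits. Then
\[
c(gh,s)=c(g,hs)+c(h,s),
\]
so that $g(s,\lambda)=(gs,\lambda+c(g,s))$ defines an action of $G$ on $\mathcal X\times k$.

The radical of $A$ is homogeneous. So each $T^n$ is a direct sum of indecomposable projectives generated by homogeneous elements $e_i$, of degrees $s_i$. Define a linear map $\nabla$ by $\nabla(ae_i)=c(g,s_i)ae_i$ for $a\in A^g$. It preserves each component and satisfies
\begin{equation}
\nabla(am)=a\nabla(m)+c(g,s)\,am\qquad(a\in A^g,\ m\in T^s).\tag{$i$}
\end{equation}
Therefore $\nabla d-d\nabla$ is $A$-linear, and it is a chain map $T\to T[1]$. So it equals $hd-dh$ for an $A$-linear map $h$. Let $h_0$ be the sum of the blocks $T^s\to T^s$ of $h$. It is $A$-linear, because each $g$ acts bijectively on $\mathcal X$. Moreover $\nabla d-d\nabla=h_0d-dh_0$. Replacing $\nabla$ by $\nabla-h_0$, we may assume that $\nabla$ commutes with $d$.

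By $(i)$, the generalised eigenspaces of $\nabla$ now refine the grading to an $(\mathcal X\times k)$-grading. By maximality, $\nabla$ has a single eigenvalue $\lambda_W$ on each $W\in\mathcal W$. The map $W\mapsto(W,\lambda_W)$ respects the defining relations of $\mathcal X$. So it extends to an equivariant section of $\mathcal X\times k\to\mathcal X$. Hence $K$ fixes a point $(s_0,\lambda)$, that is, $\chi=0$. This proves the claim.

Since $\mathcal X$ is free and $\theta$ is onto, $\mathcal X\to\Gamma$ lifts to an equivariant map $\mathcal X\to G$. This map gives the required grading.
\end{pf}

\begin{prop}\label{transfer}
Let $\gamma$ be a connected $G$-grading of $A$, let $T=\bigoplus_bT_b$ be a tilting complex with every $T_b$ graded, and let $B=E(T)$.
\begin{enumerate}
\item The degrees of morphisms define a connected $G$-grading of $B$.
\item There is a graded tilting complex $T'=\bigoplus_{x\in A_0}T'_x$ of right $B$-modules such that $\End(T')$ is isomorphic to $(A,\gamma)$ as a graded algebra.
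\end{enumerate}
\end{prop}
\begin{pf}
Degrees of morphisms are multiplicative. Suppose that an invertible endomorphism of $T_b$ has degree $g$. Since $T_b$ is minimal, it is represented by a homogeneous isomorphism of complexes. So, in the top of $T_b^n$ at $x$, the parts of degrees $h$ and $hg$ have the same dimension. Hence $g$ has finite order, and this order divides the class of $T_b$ in $K_0(\mathrm{proj}\,A)$. This class belongs to a basis, so $g=1$. Thus we have a grading of $B$.

We use B.~Keller's construction of a two-sided tilting complex (\cite{Ke}). Let $\mathcal E$ be the truncation $\tau_{\le0}$ of the opposite of the differential graded endomorphism algebra of $T$. It acts on $T$ on the right, and the projection $\mathcal E\to B$ is a quasi-isomorphism. Let $Z=T\otimes^{\mathbf L}_{\mathcal E}B$, computed with the two-sided bar complex. Then $Z$ is a two-sided tilting complex of $A$-$B$-bimodules. In particular it is isomorphic, as a complex of right $B$-modules in the derived category, to a tilting complex, and left multiplication identifies $A$ with its endomorphism algebra.

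Give a tensor in the bar complex the product of the degrees of its factors. Then $Z$ is a right bounded complex of $G$-graded bimodules. Let $T'_x$ be a minimal graded projective resolution of the complex of right $B$-modules $Z(x)$. The radical of $B$ is homogeneous, so $T'_x$ is also minimal as an ungraded complex. Hence it is bounded. Left multiplication by an element of $A^g$ lifts to a map of degree $g$ between these resolutions. This proves (2).

It remains to prove connectedness. A gauge transformation of $B$ amounts to shifting the gradings of the $T_b$. So assume that the degrees of $B$ lie in a subgroup $G_0$. The indecomposable complex $T'_x$ then has its degrees in a single coset $h_xG_0$. By (2), ${}_yA_x^g\ne0$ implies $h_y^{-1}gh_x\in G_0$. Since $\gamma$ is connected, $G_0=G$.
\end{pf}

\section{Proof of the main theorem}

Two lemmas connect condition (d) with the constructions of Section~3. The first one replaces a common quotient of $G$ and $H$ by a group which maps onto both.

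\begin{lem}\label{group}
Let $G,H$ be finitely presented with $\ov G\simeq\ov H$. There exist a finitely presented group $\Delta$ and finitely generated $k$-perfect subgroups $K,L$ of $\Delta$ such that $\Delta/\nc L\simeq G$ and $\Delta/\nc K\simeq H$.
\end{lem}
\begin{pf}
Identify $\ov G$ with $\ov H$. Choose a finitely generated free group $F$ and surjections $p\colon F\to G$ and $q\colon F\to H$ inducing the same map to $\ov G$. Their kernels are normal closures of finite sets, and $p(\ker q)\subseteq r(G)$, $q(\ker p)\subseteq r(H)$. So $p(\ker q)\subseteq\nc{K_0}$ and $q(\ker p)\subseteq\nc{L_0}$ for some finitely generated $k$-perfect subgroups $K_0\subseteq G$ and $L_0\subseteq H$.

The group $\Gamma_0=F/(\ker p)(\ker q)$ is a quotient of $G$ and of $H$. Let $\Gamma$ be obtained from $\Gamma_0$ by killing the images of $K_0$ and $L_0$. Then $G/\nc{K_0}$ is a quotient of $\Gamma_0$, and $\Gamma$ is obtained from it by killing the image of $L_0$. By Lemma~\ref{lift}, $\Gamma=G/\nc{K_1}$ for a finitely generated $k$-perfect subgroup $K_1$. In the same way, $\Gamma=H/\nc{L_1}$.

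Let $\Pi=G\times_\Gamma H$. The kernels of its projections to $G$ and $H$ are the normal closures of $1\times L_1$ and of $K_1\times1$. These two subgroups and the image of $F$ generate $\Pi$, because $F$ maps onto both factors. So $\Pi=F'/N$, where $F'=F*F_K*F_L$ and where $F_K,F_L$ are finitely generated free groups mapping onto $K_1\times1$ and $1\times L_1$. Then:
\begin{enumerate}
\item[.] $F'/N\nc{F_L}=G$ and $F'/N\nc{F_K}=H$,
\item[.] the images of $F_K$ and $F_L$ in $F'/N$ are $k$-perfect.
\end{enumerate}
The groups $G$ and $H$ are finitely presented, and finitely many relations suffice to make a finitely generated group $k$-perfect. So these properties persist when $N$ is replaced by the normal closure $N'$ of a large enough finite subset of $N$. Take $\Delta=F'/N'$, and let $K,L$ be the images of $F_K,F_L$.
\end{pf}

\begin{lem}\label{manifold}
Let $X$ be the poset of simplices of a finite connected simplicial complex, and let $K\subseteq\pi_1(X)$ be finitely generated and $k$-perfect. There exist a $k$-sphere $\Sigma$ and order preserving maps $\Sigma\to X$ and $\Sigma^{\op}\to X$, each of which maps $\pi_1(\Sigma)$ onto a conjugate of $K$.
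\end{lem}
\begin{pf}
Choose $n$ generators of $K$ and $n$ relations whose matrix of exponent sums is invertible over $k$. Let $W$ be an oriented $4$-manifold with one $0$-handle, $n$ handles of index $1$, and $n$ handles of index $2$ attached along these relations. It has the $k$-homology of a point. So $\partial W$ has the $k$-homology of $S^3$, by Lefschetz duality. Read backwards, the decomposition builds $W$ from $\partial W$ with handles of index at least $2$. So $\pi_1(\partial W)\to\pi_1(W)$ is onto.

Since $W$ has the homotopy type of a $2$-complex, the surjection $\pi_1(W)\to K$ is induced by a continuous map $W\to|X|$. A simplicial approximation of its restriction to $\partial W$ gives a $k$-sphere $\Sigma_0$ and an order preserving map $\Sigma_0\to X$. Let $\Sigma$ be the barycentric subdivision of $\Sigma_0$, that is, its poset of non empty chains. Compose with the homotopy equivalences $\max\colon\Sigma\to\Sigma_0$ and $\min\colon\Sigma^{\op}\to\Sigma_0$.
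\end{pf}

\begin{pf}[Proof of Theorem~\ref{main}]
Each of (b) and (c) clearly implies (a).

\medskip
$\bullet$ (a) implies (d). Let $A$ and $B=E(T)$ have universal gradings by $G$ and $H$. Let $\gamma$ be the image of the former under $G\to\ov G$. By Propositions~\ref{tower} and~\ref{transfer}, there are a connected $\ov G$-grading $\delta$ of $B$ and a tilting complex $T'$ of right $B$-modules, graded over $\delta$, with $\End(T')\simeq(A,\gamma)$.

Every morphism $H\to\ov G$ factors through $\ov H$. So the universal property gives a surjection $u\colon\ov H\to\ov G$ and a connected $\ov H$-grading $\delta'$ of $B$ such that $u(\delta')=\delta$. By Proposition~\ref{tower}, the grading of $T'$ lifts to a grading over $\delta'$. By Proposition~\ref{transfer}, this lift defines a connected $\ov H$-grading $\gamma'$ of $A$, and $u(\gamma')=\gamma$.

In the same way, the universal property for $A$ gives a surjection $v\colon\ov G\to\ov H$ and a grading $\gamma_1$ equivalent to $\gamma$ such that $v(\gamma_1)=\gamma'$. Thus $uv(\gamma_1)=\gamma$. By Lemma~\ref{hopf}, $uv$ is bijective. So $v$ is an isomorphism.

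\medskip
Now assume (d). Let $\Delta,K,L$ be as in Lemma~\ref{group}. Let $X$ be the poset of simplices of a finite connected complex with fundamental group $\Delta$. Let $\Sigma_1$ and $\Sigma_2$ be the $k$-spheres given by Lemma~\ref{manifold} for $K$ and $L$ respectively.

\medskip
$\bullet$ (d) implies (b). Set $Z=\Sigma_1\sqcup\Sigma_2^{\op}$, and let $f\colon Z\to X$ be the order preserving map of Lemma~\ref{manifold}. Let $Y$ be the poset $Z\sqcup X$ with the additional relations $z<x$ for $f(z)\le x$. It deformation retracts onto $X$, so $\pi_1(Y)=\Delta$. The subset $Z$ is downward closed. Both algebras
\[
C_A=\Lambda(\Sigma_1)\times\Lambda'(\Sigma_2)^{\op}\qquad\text{and}\qquad C_B=\Lambda'(\Sigma_1)\times\Lambda(\Sigma_2)^{\op}
\]
contain $kZ$ as a full subcategory.

Let $\mathbf T_i$ be the tilting $\Lambda(\Sigma_i)$-module of Section~3.2. View $\mathbf T_2$ as a tilting $\Lambda'(\Sigma_2)^{\op}$-module. For $r\in\Sigma_2$, its summand $\mathbf T_2(r)=\Hom(P_r,\mathbf T_2)$ is the projective module at $r$, because $P_r$ is a summand of $\mathbf T_2$ over $\Lambda(\Sigma_2)$. So $\mathbf T=\mathbf T_1\oplus\mathbf T_2$ is a tilting $C_A$-module with $\pd\mathbf T\le2$ and $E(\mathbf T)=C_B$, and its summand indexed by $z\in Z$ is $P_z$. Define
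\[
A=[kY,M,C_A]\qquad\text{and}\qquad B=[kY,M,C_B],
\]
where in each case $M_z=P_z$ for $z\in Z$ and $M_x=0$ for $x\in X$. These algebras are triangular and connected. By Lemma~\ref{glue}(1), $B$ is the algebra associated with a tilting $A$-module of projective dimension at most $2$.

Let $\alpha$ be a grading of $kY$. We determine its extensions $(\alpha,\beta,\eta)$ to $A$ using Lemma~\ref{triple}. After a gauge transformation on $C_A$, we may assume that $\eta=1$. Then $(\star)$ says that $\beta$ extends the restriction of $\alpha$ to $kZ$. Now apply Proposition~\ref{pair}.
\begin{enumerate}
\item[.] On $\Lambda(\Sigma_1)$ such an extension exists. It is unique up to a gauge transformation outside $\Sigma_1$.
\item[.] All the gradings of $\Lambda'(\Sigma_2)^{\op}$ are trivial. So an extension to it exists if and only if $\alpha$ is trivial on $\Sigma_2^{\op}$. Since $\Sigma_2$ is connected, it is then unique up to a gauge transformation outside $\Sigma_2^{\op}$.
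\end{enumerate}
Hence $\alpha$ extends to $A$ if and only if its monodromy kills $L$, and the extension is unique up to gauge. Extend a grading of $kY$ whose monodromy is $\Delta\to\Delta/\nc L$. We obtain a connected grading of $A$ of which every grading is, up to gauge, an image. So $A$ has a universal cover with group $\Delta/\nc L\simeq G$. The same argument, with the spheres exchanged, shows that $B$ has a universal cover with group $\Delta/\nc K\simeq H$.

\medskip
$\bullet$ (d) implies (c). This time let $f\colon\Sigma_1\sqcup\Sigma_2\to X$ be the order preserving map of Lemma~\ref{manifold}. Set
\[
R=k\Sigma_1\times k\Sigma_2,\qquad C=kX\times k\Sigma_1'\times k\Sigma_2',\qquad M_r=P_{f(r)}\oplus P_{r'} .
\]
For $j=1,2$, consider the tilting $C$-module which is that of Corollary~\ref{N} on the factor $k\Sigma_j'$, and which is projective on the two other factors. Its summands are submodules of constant modules, and the morphisms between them are multiples of inclusions. So Lemma~\ref{glue}(2) shows that $[R,M,C]$ is derived equivalent to an incidence algebra $kY_j$. Explicitly, $Y_j$ is $X\sqcup\Sigma_1\sqcup\Sigma_2\sqcup\Sigma_1'\sqcup\Sigma_2'$ with the following additional relations, for $x\in X$ and $r,c\in\Sigma_i$:
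\[
x<r\iff x\le f(r),\qquad\qquad c'<r\iff\begin{cases}c\le r&\text{if }i\ne j,\\ r\not\le c&\text{if }i=j.\end{cases}
\]
In particular, $kY_1$ and $kY_2$ are derived equivalent.

The order complex of $Y_j$ is the union of those of $Y_j\setminus\Sigma_j'$ and of $\Sigma_j^\sharp$, which meet along that of $\Sigma_j$. The former deformation retracts onto that of $X$, by $c'\mapsto c$ followed by $r\mapsto f(r)$. The latter is simply connected by Lemma~\ref{sharp}. By van Kampen's theorem, $\pi_1(Y_1)=\Delta/\nc K\simeq H$ and $\pi_1(Y_2)=\Delta/\nc L\simeq G$.
\end{pf}

\begin{pf}[Proof of Corollary~\ref{coro}]
(1) We have $\ov H=1$. Apply Theorem~\ref{main} with $G=1$.

(2) If $G$ is locally $k$-indicable, use Propositions~\ref{tower} and~\ref{transfer}. Otherwise, let $K\ne1$ be a finitely generated $k$-perfect subgroup and set $H=G/\nc K$. Then $\ov G\simeq\ov H$, so there are derived equivalent algebras with fundamental groups $G$ and $H$. Since $G$ is Hopfian, it is not a quotient of $H$. So the second algebra has no connected Galois covering with group $G$. The assertion on finite groups follows from Cauchy's theorem and from the fact that non trivial finite $p$-groups map onto $\mathbb Z/p\mathbb Z$.
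\end{pf}

\begin{pf}[Proof of Theorem~\ref{exist}]
Let $\Sigma$ triangulate the Poincar\'e sphere. Its fundamental group $\pi$ has order $120$. Let $\alpha$ be a universal $\pi$-grading of $k\Sigma$. Define a right $k\Sigma$-module $V$ by $V_r=k\pi$, the map $V_{r'}\to V_r$ being right multiplication by $\alpha(r,r')$. Then $\End(V)\simeq k\pi$, which is not local because $120$ is not a prime power. So $V$ is a direct sum of $m\ge2$ indecomposable modules $V^{(1)},\dots,V^{(m)}$.

Add to $\Lambda(\Sigma)$ and to $\Lambda'(\Sigma)$ an object $\omega$, with $V_r$ as space of morphisms $r\to\omega$. In the notation of Section~3.2, this gives
\[
A=[k\Sigma,\,M\oplus V,\,C\times k]\qquad\text{and}\qquad B=[k\Sigma,\,\Hom_C(T,M)\oplus V,\,E(T)\times k].
\]
By Lemma~\ref{glue}(1), $B$ is the algebra associated with a tilting $A$-module of projective dimension at most $2$.

By Proposition~\ref{pair}(2), any grading of $B$ is, up to gauge, concentrated in degree $1$ on $\Lambda'(\Sigma)$. It then amounts to a decomposition of $V$ into submodules indexed by the group. By the Krull--Schmidt theorem, an automorphism of $V$ carries each of these submodules to a sum of some of the $V^{(i)}$, and it extends to an automorphism of $B$. So we obtain a universal grading of $B$ by giving $V^{(1)}$ the degree $1$, and the other $V^{(i)}$ the generators of a free group of rank $m-1$.

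The same recipe gives a connected grading of $A$ by this infinite group. On the other hand, $A$ has a connected $\pi$-grading $\gamma$: extend $\alpha$ to $\Lambda(\Sigma)$, and give degree $g$ to the line $kg\subseteq V_r$. If $A$ had a universal cover, its group $G$ would be infinite, and $\gamma$ would be the image of a connected $G$-grading $\gamma'$. The lines $kg\subseteq V_r$ would be components of $\gamma'$.

The monodromy of $\gamma'$ on $k\Sigma$ has a finite image $G_0$. By Proposition~\ref{pair}(1), we may assume that all the degrees of $\Lambda(\Sigma)$ lie in $G_0$. Since $\alpha$ is connected, any two of the above lines are linked by a sequence of maps $V_{r'}\to V_r$ and of their inverses. So their degrees lie in a single coset $hG_0$. After a gauge transformation at $\omega$, all the degrees of $\gamma'$ lie in $G_0$. Hence $G=G_0$ is finite, a contradiction.
\end{pf}

\end{document}
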